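# Noncommutative wormholes in $f(R)$ gravity: solutions of the full field equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** The known wormholes with a Gaussian source in power-law $f(R)$ gravity were obtained from a reduced set of equations and do not solve the full theory. This paper treats the full fourth-order equations. The first part shows that a convex $f(R)$ admits ghost-free, asymptotically flat noncommutative wormholes of finite mass if and only if $\int_0^1 dR/f'(R)^3<\infty$. The wormholes constructed have zero tidal forces, while the necessity of the condition holds for every redshift function and without spherical symmetry. The second part treats $f\propto R^n$. Zero-tidal-force wormholes exist for every real $n>1$, and their mass is finite exactly when $n<4/3$. For $n>3/2$ every such wormhole approaches a cone whose solid angle deficit depends on $n$ alone. For $n=2,3,4$ the ratio $b(r)/r$ tends to $4/5$, $36/37$ and $120/121$, respectively.

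**Keywords:** wormholes; modified gravity; noncommutative geometry; energy conditions

## I. Introduction

A traversable wormhole joins two large regions of space through a throat without a horizon. Since the work of Morris and Thorne [1], such geometries have usually been described by a redshift function and a shape function $b(r)$, with the field equations supplying the stresses.

Noncommutative geometry suggests a natural source. A point mass $M$ is spread over a length $\sqrt\theta$, which gives the density [2]

$$\rho(r)=\frac{M}{(4\pi\theta)^{3/2}}\,e^{-r^2/4\theta}.\tag{1}$$

Wormholes with this density in Einstein gravity are discussed, for example, in Ref. [3].

Jamil et al. [4] carried the problem over to $f(R)$ gravity. For a constant redshift function and $df/dR=aR^{n-1}$, they reported asymptotically flat wormholes with $n=2,3,4$. Kuhfittig [5] and Baruah et al. [6] studied the Lorentzian counterpart of Eq. (1). The constant-redshift solutions in all three papers rest on the reduced equations of Lobo and Oliveira [7], which must be supplemented by the trace equation. Parsaei and Rastgoo [8] showed that many published $f(R)$ wormholes fail this test, but did not construct replacements.

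The no-go theorems of Refs. [9, 10] concern the null energy condition (NEC). They do not decide whether a wormhole with a given positive density exists. The phase-space studies of $R^n$ gravity in Refs. [11, 12] treat static solutions in vacuum.

In this paper we settle the existence question for the full equations. Section II shows why the power-law solutions of Ref. [4] must be replaced, and Section III sets up a shooting method. Section IV gives a necessary and sufficient condition on $f$ (Theorem 1). Section V constructs wormholes for every power $n>1$ and determines the asymptotic geometry of all zero-tidal-force wormholes in these theories (Theorem 2). The main tool there is an explicit Lyapunov function. Section VI discusses the energy conditions.

## II. Field equations in $f(R)$ gravity

We set $8\pi G=c=1$ and $F=df/dR$. The field equations are

$$FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu}.\tag{2}$$

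For any static metric $-N^2dt^2+h$, their time-time component is

$$\rho=\tfrac12FR_h-\tfrac12(FR-f)-\Delta_hF,\tag{3}$$

where $R_h$ is the scalar curvature of $h$.

A spherically symmetric wormhole with zero tidal forces, meaning a constant redshift function, has the metric

$$ds^2=-dt^2+dl^2+r(l)^2d\Omega^2,\qquad l\in\mathbb R .\tag{4}$$

Except on $f$, a prime denotes $d/dl$. With $v=r'$, the shape function is $b=r(1-v^2)$, and $R=R_h=2(1-v^2-2rv')/r^2$. Equation (2) becomes

$$\rho=\tfrac12f-\frac{(r^2F')'}{r^2},\tag{5}$$

$$\rho+p_r=-F''-\frac{2Fv'}{r},\qquad \rho+p_t=\frac{F-(Frv)'}{r^2}.\tag{6}$$

As in Ref. [4], the density is prescribed and the pressures are read off afterwards. Every solution of Eq. (5) therefore solves all of Eq. (2), and its $T_{\mu\nu}$ is conserved by the Bianchi identity.

The reduced equations reproduce Eq. (6), but replace Eq. (5) by $\rho=FR/2$. For $f=aR^n/n$ with $n>1$, this gives a bounded $b$ and $F\propto e^{-\beta r^2}$, where $\beta=(n-1)/(4n\theta)$. Then $\Delta_hF\sim4\beta^2r^2F>0$ at large $r$, whereas Eq. (5) requires $\Delta_hF=-(n-1)\rho/n<0$. Adding a constant to $f$ does not help, since the limit $r\to\infty$ forces that constant to vanish. So the metrics of Ref. [4] with $n>1$ do not solve Eq. (2) with the density (1).

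We now fix the terminology.

* A function $f$ is *admissible* if it is $C^1$ on $[0,\infty)$, smooth with $f''>0$ on $(0,\infty)$, and satisfies $f(0)=0$ and $F_\infty:=f'(0)\ge0$. Examples are $R+\alpha R^2$ and $aR^n/n$, with $\alpha,a>0$ and $n>1$.
* We work on the branch $R>0$, where $F>0$ and $f''>0$, and call such solutions *ghost-free*. If $f$ is convex on the whole line and $F_\infty=0$, this is exactly the condition $F>0$.
* A *noncommutative wormhole* is a smooth ghost-free solution of Eqs. (1), (4) and (5) such that $r\to\infty$ as $|l|\to\infty$ and $v\ne0$ for large $|l|$. It is geodesically complete and has no horizon. It is *symmetric with throat radius $r_0$* if $r$ is even, $r(0)=r_0$, $r''(0)>0$, and $r>r_0$ for $l\neq0$.
* A static end is *asymptotically flat* if, for some $\kappa\in(0,1]$, one has $h_{ij}-\delta_{ij}=O(|x|^{-\kappa})$, $\partial h_{ij}=O(|x|^{-1-\kappa})$, and $R_h,R=O(|x|^{-2-\kappa})$. It has *finite mass* if $R$ is also integrable.

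For the metric (4), both properties in the last item hold, with $\kappa=1$, if $b$ is bounded and $R$ eventually decreases. Indeed, $db/dr=r^2R/2$ is then integrable, and monotonicity gives $R=O(r^{-3})$.

Finally, a statement holds *for dilute sources* if, for fixed $f$ and $\theta$, it holds for all sufficiently large $r_0$ when $M$ is given, and for all sufficiently small $M$ when $r_0$ is given. In either limit, $\rho_0:=\rho(r_0)\to0$ and

$$\delta_p:=\sup_{r\ge r_0}\frac{r^{p+1}\rho(r)}{r_0}\to0\quad\text{for every }p.\tag{7}$$

The letters $c$ and $C$ denote positive constants that may change from line to line.

## III. Construction of the wormholes

Let $f$ be admissible, regard $R$ as a function of $F>F_\infty$, and put $q=r^2F'$ and $w=r\sqrt{R/2}$. Equation (5) is equivalent to

$$r'=v,\qquad v'=\frac{1-v^2-w^2}{2r},\qquad F'=\frac q{r^2},\qquad q'=r^2\left(\tfrac12f-\rho\right).\tag{8}$$

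Two consequences will be used repeatedly:

$$(2rv)'=1+v^2-w^2,\tag{9}$$

$$H:=b-\tfrac16r^3R=r\left(1-v^2-\tfrac13w^2\right),\qquad H'=-\tfrac16r^3R'.\tag{10}$$

At $l=0$ we impose $r=r_0$, $v=q=0$ and $R=R_0$, so that $r$ and $R$ are even. We select $R_0$ by an overshoot-undershoot argument of the kind used by Coleman [13]. The additional difficulty here is that the geometry could close up.

Define $R_+$ by $f(R_+)=2\rho_0$, and assume that

$$r_0^2R_+<2.\tag{11}$$

For $0<R_0<R_+$ we have $v'(0)>0$, which is the flare-out condition, and $q'(0)<0$. The *arc* of $R_0$ is the maximal interval $(0,L)$ on which the solution exists with $R>0$ and $q<0$.

**Lemma 1.** *On every arc, $R$ decreases, $H>0$, $|v|<1$, $w^2<3$, $r>r_0$, and*

$$\int_0^l r^2f\,dl\le2\int_0^l r^2\rho\,dl.\tag{12}$$

*Proof.* Since $q<0$, $R$ decreases and Eq. (12) holds. By Eq. (10), $H$ increases from a positive value, which bounds $v$ and $w$. If $r$ first returned to $r_0$ at $l_1$, then

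$$b(l_1)-r_0=\tfrac16\int_0^{l_1}R\,(r^3-r_0^3)'\,dl=-\tfrac16\int_0^{l_1}R'\,(r^3-r_0^3)\,dl>0,$$

contrary to $b\le r$. ∎

Hence all variables have limits when $L$ is finite. Either $R(L)=0$, and the arc *undershoots*, or $R(L)>0$ and $q(L)=0$, and it *overshoots*.

**Lemma 2.** *If $q'(L)>0$ for every overshooting arc, then some arc is infinite. An overshooting arc has $q'(L)>0$ whenever $v(L)>0$.*

*Proof.* We show that the two kinds of finite arc correspond to nonempty open subsets of $(0,R_+)$. Being disjoint, these cannot cover the interval.

Overshooting is an open condition because $q$ changes sign at $L$ while $R>0$. On an undershooting arc, $q'(L)=-r^2\rho<0$, so $q(L)<0$. Nearby arcs then reach a point at which $F-F_\infty$ is arbitrarily small, while $F'$ is negative and bounded away from zero. By Lemma 1, $F''$ is bounded uniformly on bounded parts of arcs. These arcs therefore undershoot as well.

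If $f(R_0)\le\rho(r_0+1)$, then $q'\le-\frac12r_0^2\rho(r_0+1)$ for $l\le\min(1,L)$. The arc cannot overshoot in this range. If $L>1$, then $F$ falls by at least a fixed amount, which exceeds $f'(R_0)-F_\infty$ for small $R_0$. Thus small values of $R_0$ undershoot.

For $R_0=R_+$, we have $q=q'=q''=0$ at $l=0$, and $q'''(0)=-r_0^2v'(0)\,d\rho/dr>0$. So $q>0$ at some small $l$. By continuous dependence, values of $R_0$ just below $R_+$ overshoot.

For the last assertion, put $g=f/2-\rho$, so that $g(L)\ge0$. If $g(L)=0$ and $v(L)>0$, then $g'(L)=-v\,d\rho/dr>0$. Then $q'<0$ just before $L$, and hence $q>0$ there, a contradiction. ∎

## IV. Wormholes for a given $f(R)$

**Theorem 1.** *Let $f$ be admissible and $M,\theta>0$. An asymptotically flat noncommutative wormhole of finite mass exists if and only if*

$$I:=\int_0^1\frac{dR}{f'(R)^3}<\infty.\tag{13}$$

*More precisely:*

1. *If $F_\infty>0$, there is a symmetric one for every throat radius $r_0$ such that $r^2\rho(r)<F_\infty$ for all $r\ge r_0$.*
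2. *If $F_\infty=0$ and $I<\infty$, there is a symmetric one with throat radius $r_0$ for dilute sources.*
3. *If $I=\infty$, no static ghost-free solution with $\rho\ge0$ has an asymptotically flat end of finite mass, whatever its symmetry and redshift function.*

*In the first two cases $b(r)<r$ for all $r>r_0$.*

**Subcase I: $F_\infty>0$**

Convexity gives $f\ge F_\infty R$. In particular, $r_0^2R_+\le2r_0^2\rho_0/F_\infty<2$, so Eq. (11) holds. By Eqs. (8) and (9),

$$(2F_\infty rv+q)'=F_\infty(1+v^2)+\tfrac12r^2(f-F_\infty R)-r^2\rho\ \ge\ F_\infty-\max_{r\ge r_0}r^2\rho>0.$$

Since $q\le0$, every arc satisfies $rv\ge cl$ and $r^2\ge r_0^2+cl^2$. Lemma 2 now provides an infinite arc, on which $v>0$ and $r\to\infty$.

On this arc $Q=\int_0^\infty r^2\rho\,dl$ is finite. From $b'=r^2Rv/2\le r^2f/(2F_\infty)$ and Eq. (12), we obtain $b\le r_0+Q/F_\infty$. This proves part 1.

**Subcase II: $F_\infty=0$ and $I<\infty$**

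Since $f'$ increases, $R/f'(R)^3\le I$ on $(0,1]$. Hence $f\ge cR^{4/3}$ there. The construction needs only the weaker bound

$$f(R)\ge cR^{3/2},\qquad 0\le R\le1.\tag{14}$$

For dilute sources, $R_+\le1$ and $c(r_0^2R_+)^{3/2}\le2\delta_3$. So Eq. (11) holds, and every arc starts with $w<1/2$. As long as $w\le1/2$, Eq. (9) gives

$$v>0,\qquad r^2\ge r_0^2+\tfrac38l^2.\tag{15}$$

In that range,

$$\int_0^l r^2\rho\,dl\le\delta_3r_0\int_0^\infty\frac{dl}{r_0^2+3l^2/8}\le3\delta_3 .$$

Because $R$ decreases and $v<1$, Eq. (12) yields $(r^3-r_0^3)f\le18\delta_3$. Also $r_0^3f\le2r_0^3\rho_0\le2\delta_3$. Therefore

$$c\,(2w^2)^{3/2}\le r^3f\le20\delta_3 .$$

For small $\delta_3$, $w$ never reaches $1/2$, and Eq. (15) holds up to the end of every arc. Lemma 2 gives a symmetric noncommutative wormhole. On it, $R\to0$ and $|q|\le3\delta_3$, so that

$$F=\int_l^\infty\frac{|q|}{r^2}\,dl\le\frac Cr.\tag{16}$$

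Now regard $r$ as a decreasing function of $R$. By Eqs. (13) and (16), $\int_0^{R_0}r^3\,dR$ is finite. This integral bounds both $r^3R$ and, by Eq. (10), the growth of $H$. Hence $b=H+r^3R/6$ is bounded, which proves part 2.

**Subcase III: $I=\infty$**

Here $F_\infty=0$. We read Eq. (3) as an elliptic equation for $F$, in the spirit of the energy theorems for quadratic gravity [14]. Convexity gives $f\le FR$. On an asymptotically flat end with $\rho\ge0$, it follows that

$$\Delta_hF\le UF,\qquad U=C|x|^{-2-\kappa}.$$

For $|x|\ge s_0$, with $s_0$ large, the function $\varphi=|x|^{-1}+|x|^{-1-\kappa/2}$ satisfies

$$\Delta_h\varphi=\tfrac\kappa2\left(1+\tfrac\kappa2\right)|x|^{-3-\kappa/2}+O(|x|^{-3-\kappa})\ge U\varphi .$$

Choose $c$ so that $F\ge c\varphi$ on $|x|=s_0$. If $F-c\varphi$ were negative somewhere outside this sphere, it would attain a negative interior minimum, because $F>0$ and $\varphi\to0$. At that point $\Delta_h(F-c\varphi)\le U(F-c\varphi)<0$, which is impossible. Thus

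$$F\ge c/|x|.\tag{17}$$

The set $\{R>t\}$ therefore contains the shell $s_0<|x|<c/f'(t)$. For small $t$, its volume is at least a constant times $f'(t)^{-3}$. So

$$\int R\,dV=\int_0^\infty\mathrm{vol}\{R>t\}\,dt=\infty .$$

This proves part 3. Since $F_\infty>0$ implies $I<\infty$, Theorem 1 follows. ∎

**Summary of Section IV:** Existence is decided by the behavior of $f$ at $R=0$. For $f=R+\alpha R^2$ and $r_0\ge2\sqrt\theta$, the hypothesis of part 1 reduces to $r_0^2\rho_0<1$. This is the flare-out condition of Einstein gravity, so every such throat radius allowed there is also allowed for every $\alpha>0$.

The existence proofs use only $\rho>0$, $d\rho/dr<0$ and $\rho=O(r^{-4})$. Theorem 1 therefore also holds for the Lorentzian density of Refs. [5, 6].

## V. Wormholes for the power law

We now take $F=aR^{n-1}$ and $f=aR^n/n$, with $a>0$.

**Theorem 2.** *For every real $n>1$, a symmetric noncommutative wormhole with throat radius $r_0$ exists for dilute sources. Moreover, every noncommutative wormhole, whether or not it is symmetric or dilute, behaves as follows at each end.*

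1. *If $1<n<4/3$, then $b$ has a finite limit.*
2. *If $4/3\le n\le3/2$, then $b\to\infty$ and $b/r\to0$.*
3. *If $n>3/2$, then*

$$\lim\frac br=\lim\frac{r^2R}2=\frac K{1+K},\qquad K=2n(n-1)(2n-3).\tag{18}$$

For the proof, set $m=n-1$ and $\lambda=1-1/(2m)$, and define

$$S=-\frac{rF'}F,\qquad\sigma=Sw,\qquad\mu=\frac{r^2\rho}F=\frac{r^{2n}\rho}{2^ma\,w^{2m}}.$$

Let a dot denote $d/d\tau$, where $d\tau=dl/r$. Then $\dot r=rv$, and Eq. (8) gives

$$\dot v=\tfrac12(1-v^2-w^2),\qquad\frac{\dot w}w=v-\frac S{2m},\qquad\dot S=S^2-vS-\frac{w^2}n+\mu.\tag{19}$$

In particular,

$$\dot\sigma=P+w\mu,\qquad P:=\frac{\lambda\sigma^2}w-\frac{w^3}n.\tag{20}$$

**Lemma 3.** *The inequalities*

$$H>0,\qquad0\le S\le3\tag{21}$$

*hold on every arc that overshoots or is infinite. They also hold far out on each end of any noncommutative wormhole, where in addition $R$ decreases to zero.*

*Proof.* If $H>0$ and $S>3$, then $\dot S\ge S^2-S-3\ge S^2/3$. In that case $S$ never returns to zero, and the solution cannot continue for all $\tau$. Since $|v|<1$ implies that $\tau\to\infty$ as $l\to\infty$, the claim about arcs follows from Lemma 1.

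For an end, say $l\to+\infty$, it remains to show that $R\to0$ and that eventually $q<0$ and $H>0$. Beyond the last zero of $v$, the function $b$ increases from a positive value. So $0<v<1$. The first of Eqs. (19) then gives $\int_\tau^{\tau+1}w^2d\tau\le3$, and hence $\liminf R=0$.

Wherever $q\ge0$, the function $g=f/2-\rho=q'/r^2$ has $g'>0$. If $q$ and $g$ were both nonnegative at one point, they would stay positive afterwards and $R$ would increase forever. Thus $q'<0$ wherever $q\ge0$. Nor can $q$ remain nonnegative forever, since $\liminf R=0$. So $q$ is eventually negative, and $R$ decreases to zero.

From then on $H$ increases. If it stayed nonpositive, Eq. (10) would give $r^3R\le\int_l^\infty r^3|R'|\,dl\to0$. Then $\lim H=\lim b>0$, a contradiction. ∎

**Subcase I: $1<n\le3/2$**

Existence was proved in Section IV, since Eq. (14) holds.

On an arbitrary end, $\lambda\le0$ and $2m\le1$. Equation (20) gives

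$$\dot\sigma\le-\frac{w^3}n+Cr^{2n}\rho.\tag{22}$$

The last term tends to zero and $\sigma$ is bounded. So the long-time $\tau$-average of $w^3$, and hence of $w^2$, is zero. By Eq. (19), the average of $v^2$ is one. As $v\ge v^2$, the radius grows exponentially in $\tau$.

It follows that $r^{2n}\rho$ is integrable in $\tau$, and by Eq. (22) so is $w^3$. Since $\dot w$ is bounded, $w\to0$. Then $v\to1$ and $b/r=1-v^2\to0$.

Now $\int r^2\rho\,dl$ converges, so $q$ is bounded and Eq. (16) holds. For $n<4/3$ we have $I<\infty$, and the argument following Eq. (16) shows that $b$ is bounded. For $n\ge4/3$ we have $I=\infty$, and part 3 of Theorem 1 shows that the increasing function $b$ is unbounded.

**Subcase II: $n>3/2$**

Here $0<\lambda<1$. We proceed in four steps.

*Step 1: a Lyapunov function.* Put $k=(n\lambda)^{1/4}$ and $c_n=2(1+\lambda)/(3k)$, and define

$$V=mw\left(1-v^2-\frac{w^2}3\right)+\sigma v+\left(\frac{\lambda\sigma^2}w+\frac{w^3}{3n}\right)-c_n\sigma^{3/2}.\tag{23}$$

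By Eq. (19), the derivatives of the four terms are

$$-\sigma\dot v,\qquad\sigma\dot v+v\dot\sigma,\qquad\frac{2\lambda\sigma\dot\sigma}w-\left(v-\frac{\sigma}{2mw}\right)P,\qquad-\frac{1+\lambda}k\sqrt\sigma\,\dot\sigma .$$

Adding them, and using Eq. (20) and $2\lambda+1/(2m)=1+\lambda$, we find

$$\dot V=D+w\mu\left(v+2\lambda S-\frac{1+\lambda}k\sqrt\sigma\right),$$

$$D=\frac{1+\lambda}{nkw^2}\,\sqrt\sigma\,\big(k\sqrt\sigma-w\big)\big(k^4\sigma^2-w^4\big)\ge0.\tag{24}$$

In the region (21), the variables $v$, $w$ and $S$ are bounded. There, with a constant $C_1$ depending only on $n$,

$$|V|\le C_1w,\qquad|\dot V-D|\le C_1\mu.\tag{25}$$

*Step 2: a lower bound on $w$.* Consider an interval on which Eq. (21) holds and, for some $w_*>0$,

$$w\ge w_*,\qquad\mu\le\frac{w_*^2}{2n}.\tag{26}$$

There $\dot S\le4S-w_*^2/(2n)$, so

$$\int_{\tau'}^\tau S\,d\tau\ge\frac{w_*^2}{8n}(\tau-\tau')-\frac34 .$$

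Integrating $\dot r/r=\dot w/w+S/(2m)$ gives

$$r(\tau)\ge c\,r(\tau')\,e^{\gamma(\tau-\tau')}\qquad(\tau\ge\tau'),\tag{27}$$

where $c,\gamma>0$ depend only on $n$ and $w_*$.

**Lemma 4.** *Let $0<\varepsilon\le\varepsilon_0:=\min\{1/2,\ 4\lambda/(9c_n^2)\}$. There are $w_*,\delta_*>0$, depending only on $n$, $a$ and $\varepsilon$, with the following property. Suppose that Eq. (21) and $r\ge r_1$ hold on $[\tau_1,\tau_2)$, that $\rho(r)\le\delta_*r_1r^{-2n-1}$ for $r\ge r_1$, and that $w(\tau_1)=\varepsilon$ and $v(\tau_1)\ge0$. Then Eqs. (26) and (27) hold on $[\tau_1,\tau_2)$.*

*Proof.* At $\tau_1$, completing the square gives $\lambda S-c_n\sqrt{Sw}\ge-c_n^2\varepsilon/(4\lambda)\ge-1/9$. Therefore

$$\frac Vw\ge\frac{w^2}{3n}+\frac{mH}r+S\left(v-\frac19\right).$$

If $v\ge1/9$, the last two terms are nonnegative. If $0\le v<1/9$, then $H/r>2/3$, so $mH/r>1/3\ge S/9$. In both cases $V(\tau_1)\ge V_1:=\varepsilon^3/(3n)$.

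Put $w_*=V_1/(4C_1)$, which is less than $\varepsilon$ by Eq. (25). As long as $w\ge w_*$, we have $\mu\le C\delta_*r_1/r$. For small $\delta_*$ this gives Eq. (26), hence Eq. (27), and hence $\int\mu\,d\tau\le C\delta_*$.

Decreasing $\delta_*$ if necessary, we obtain $V\ge V_1/2$ from Eqs. (24) and (25). This implies $w\ge2w_*$. So $w$ can never fall to $w_*$. ∎

*Step 3: convergence.* Consider any solution for which $r\to\infty$ and Eq. (21) holds for all large $\tau$. By Lemma 3, this includes every end of a wormhole. We first show that $\liminf w>0$.

Suppose that $w\to0$. Since $r\to\infty$, we have $v\ge0$ at arbitrarily late times, and Eq. (19) gives $v\to1$. Then $\dot S\ge S^2-S-o(1)$, and boundedness of $S$ forces $\limsup S\le1$. Consequently $\dot w/w\ge\lambda-o(1)>0$, a contradiction.

Suppose instead that $\liminf w=0<\limsup w$. Choose $\varepsilon\le\varepsilon_0$ below $\limsup w$. At arbitrarily late times $\tau_1$ we have $w=\varepsilon$ and $\dot w\ge0$, hence $v\ge S/(2m)\ge0$. For sufficiently late $\tau_1$, Lemma 4 applies with $r_1=\inf_{\tau\ge\tau_1}r$. It bounds $w$ away from zero, again a contradiction.

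Thus $\liminf w>0$, and so $\mu\to0$. By Eq. (27), $r$ grows exponentially and $\mu$ is integrable. Equations (24) and (25) now show that $V$ converges.

We conclude by LaSalle's argument [15]. The set of limit points of $(v,w,\sigma)$ is nonempty, compact, and contained in $\{w>0,\ \sigma\ge0\}$. Since $\mu\to0$, continuous dependence makes this set invariant under the flow with $\mu=0$. The function $V$ is constant on it, so $D=0$ there.

No point of the limit set has $\sigma=0$, since $\dot\sigma=-w^3/n$ would carry it to $\sigma<0$. Hence $w=k\sqrt\sigma$ on the whole set, and $\dot\sigma=P=0$. Along an orbit in the set, $\sigma$ and $w$ are therefore constant, and so is $v=S/(2m)$. Equation (19) then gives

$$w^2=n\lambda S^2=4n\lambda m^2v^2=Kv^2,\qquad v^2+w^2=1,\qquad v>0 .$$

These conditions determine a single point, and Eq. (18) follows.

*Step 4: existence.* Take $\varepsilon=\varepsilon_0$ and $r_1=r_0$ in Lemma 4. Since $(r_0^2R_+)^n\le2n\delta_{2n}/a$, dilute sources satisfy both $\delta_{2n}\le\delta_*$ and $r_0^2R_+<2\varepsilon_0^2$. So Eq. (11) holds, and each arc starts with $w<\varepsilon_0$.

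Consider an overshooting arc. If $w<\varepsilon_0$ throughout, then $v(L)>0$ by Eq. (15). Otherwise, Lemma 4 applies from the first point at which $w=\varepsilon_0$, where $v>0$. At the end of the arc $S=0$, so $\dot S=\mu-w^2/n<0$. In both cases $q'(L)>0$.

Lemma 2 gives an infinite arc. On it $r\to\infty$, by Eq. (15) or Eq. (27). By Step 3, $v$ has a positive limit, so the even extension is a noncommutative wormhole. This completes the proof of Theorem 2. ∎

**Summary of Section V:** For $n>3/2$, the ends approach cones with solid angle deficit $4\pi K/(1+K)$, independent of $M$, $\theta$, $a$ and $r_0$. For the exponents studied in Ref. [4], the limits are as follows.

| Theory | $\lim b/r$ in Ref. [4] | $\lim b/r$ from the full equations |
|---|---|---|
| $R^2$ | $0$ | $4/5$ |
| $R^3$ | $0$ | $36/37$ |
| $R^4$ | $0$ | $120/121$ |

No choice of redshift function restores asymptotic flatness on the ghost-free branch, because for $n\ge3/2$ Eq. (17) contradicts $R=O(|x|^{-2-\kappa})$.

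On a fixed flat background and outside the source, Eq. (5) would read $\Delta F\propto F^{n/(n-1)}$. For $n=3$ this is the Thomas–Fermi equation. The cone is the self-gravitating analogue of Sommerfeld's power-law solution, and $n=3/2$ corresponds to the known critical exponent $3$ of the flat problem [16].

## VI. Energy conditions

An asymptotically flat ghost-free wormhole with $F_\infty>0$ must violate the NEC somewhere [9]. A radial identity similar to Butcher's [10] gives the same conclusion for all the wormholes considered here. With $y=(Fr^2)^{1/3}$, Eq. (6) implies

$$\frac{3y''}y=-\frac{\rho+p_r}F-\frac23\left(\frac{F'}F-\frac vr\right)^2 .$$

If the NEC held everywhere, $y$ would be positive and concave on $\mathbb R$, hence constant. Then $F'/F=-2v/r$ and $F'/F=v/r$ would both hold, forcing $v\equiv0$.

The violation need not occur at the throat, as was observed for the reduced equations in Ref. [6]. For the full equations we have the following result.

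**Proposition.** *Fix $n>1$, $a$, $M$ and $\theta$. For all sufficiently large $r_0$, the wormholes constructed in Theorem 2 satisfy the null, weak and dominant energy conditions near the throat $l=0$.*

*Proof.* We first show that $r^2\ge r_0^2+cl^2$, with $c$ independent of $r_0$. This is Eq. (15), except when $n>3/2$ and $\tau$ exceeds the first time $\tau_1$ at which $w=\varepsilon_0$.

In that range, Eq. (27) gives $l=l(\tau_1)+\int_{\tau_1}^\tau r\,d\tau\le Cr$. Since $w/r$ decreases, it also gives $r\ge c\,r(\tau_1)\ge c\,\varepsilon_0r_0/w(0)$. This exceeds $2r_0$ for large $r_0$, because $w(0)\to0$. So $r^2-r_0^2\ge3r^2/4\ge cl^2$, as claimed.

It follows that $\rho\le\rho_0e^{-cl^2/4\theta}$. Using $r\le r_0+l$, we find for $r_0\ge\sqrt\theta$ that

$$|q|\le\int_0^\infty r^2\rho\,dl\le C\rho_0r_0^2\sqrt\theta .$$

The value $F_0$ of $F$ at the throat therefore satisfies

$$\frac{F_0}{r_0^2}=\frac1{r_0^2}\int_0^\infty\frac{|q|}{r^2}\,dl\le C\rho_0\frac{\sqrt\theta}{r_0}.$$

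At the throat, Eqs. (5) and (6) give

$$p_r=-\frac{F_0}{r_0^2}\left(1-w^2+\frac{w^2}n\right),\qquad p_t=-\rho_0+\frac{F_0}{2r_0^2}(1+w^2).$$

For large $r_0$, both $|p_r|$ and $|p_t|$ are strictly less than $\rho_0$. The claim follows by continuity. ∎

## VII. Conclusion

Imposing all the field equations changes the theory of noncommutative wormholes in $f(R)$ gravity. For admissible $f$, ghost-free asymptotically flat wormholes of finite mass exist exactly when $\int_0^1dR/f'(R)^3$ converges. This includes $R+\alpha R^2$ for every $\alpha>0$, and it selects $1<n<4/3$ among the nonlinear power laws. Wormholes exist for all higher powers as well. For $n>3/2$, every zero-tidal-force wormhole has conical ends with the deficit given by Eq. (18).

The solutions are obtained by existence proofs rather than in closed form. We have not proved that they are unique or stable, nor found the largest admissible $M$ for a given throat. For $n>3/2$, the construction also allows further, wider necks between the central throat and the conical region.

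## References

[1] M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).

[2] P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B **632**, 547 (2006).

[3] F. Rahaman, S. Islam, P. K. F. Kuhfittig and S. Ray, Phys. Rev. D **86**, 106010 (2012).

[4] M. Jamil, F. Rahaman, R. Myrzakulov, P. K. F. Kuhfittig, N. Ahmed and U. F. Mondal, J. Korean Phys. Soc. **65**, 917 (2014), arXiv:1304.2240.

[5] P. K. F. Kuhfittig, arXiv:1801.10474.

[6] A. Baruah, P. Goswami and A. Deshamukhya, arXiv:2204.10563.

[7] F. S. N. Lobo and M. A. Oliveira, Phys. Rev. D **80**, 104012 (2009).

[8] F. Parsaei and S. Rastgoo, arXiv:2110.07278.

[9] K. A. Bronnikov and A. A. Starobinsky, JETP Lett. **85**, 1 (2007); K. A. Bronnikov, M. V. Skvortsova and A. A. Starobinsky, arXiv:1005.3262.

[10] L. M. Butcher, arXiv:1503.04145.

[11] T. Clifton and J. D. Barrow, Phys. Rev. D **72**, 103005 (2005).

[12] M. Campbell, E. Bittencourt and P. K. S. Dunsby, arXiv:2610.39484.

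[13] S. Coleman, Phys. Rev. D **15**, 2929 (1977).

[14] D. G. Boulware, G. T. Horowitz and A. Strominger, Phys. Rev. Lett. **50**, 1726 (1983); A. Strominger, Phys. Rev. D **30**, 2257 (1984).

[15] J. P. LaSalle, IRE Trans. Circuit Theory **7**, 520 (1960).

[16] A. Sommerfeld, Z. Phys. **78**, 283 (1932); L. Véron, Ann. Mat. Pura Appl. **127**, 25 (1981).
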